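\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,fullpage,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}

\newcommand{\M}{\mathrm{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{A short proof of the equidistribution of expanding curves of square matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei Yang proved that the expanding translates of a suitably non-degenerate analytic curve of $n$ by $n$ matrices equidistribute in homogeneous spaces, and hence that Dirichlet's Theorem cannot be improved at almost every point of the curve. We deduce his theorem, in its full generality, from Ratner's theorem on a single orbit of a one-parameter unipotent flow. Following an idea of Shah and Pengyu Yang, we shrink the curve while expanding it. A block matrix identity turns the resulting path into a unipotent orbit, and the Cayley--Hamilton theorem shows that the directions of these orbits generate $\mathfrak{sl}(2n,\R)$. The deduction needs no non-divergence estimate, no linearization and no representation theory.
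\end{abstract}

\maketitle

\section{Introduction}

\subsection{Improving Dirichlet's Theorem}
Let $\|\cdot\|$ be the maximum norm, and let $\Phi\in\M(m\times n,\R)$. Dirichlet's Theorem says that for $\mu=1$ and every large $N$, the system
\begin{equation}\label{eq:dirichlet}
0<\|\mathbf p\|\le \mu N^{m},\qquad \|\Phi\mathbf p-\mathbf q\|\le \mu N^{-n}
\end{equation}
has a solution $\mathbf p\in\Z^n$, $\mathbf q\in\Z^m$. If the same is true for some $\mu<1$, then $\Phi$ is called \emph{$DT$-improvable}.

The study of this property, and in particular of whether it holds on a null subset of a given curve, goes back to Davenport and Schmidt~\cite{DS1,DS2}. Results for small $\mu$ were obtained by them, by Baker~\cite{Baker}, by Bugeaud~\cite{Bugeaud}, and by Kleinbock and Weiss~\cite{KW}. Shah~\cite{ShahInv} treated all $\mu<1$ for analytic curves in $\M(1\times n,\R)$ that lie in no proper affine subspace. For square matrices, Lei Yang proved the following.

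\begin{theorem}[L. Yang~\cite{LYang}]\label{thm:diophantine}
Let $I$ be a compact interval, and let $\varphi:I\to\M(n\times n,\R)$ be an analytic curve with the following properties.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} The derivative $\varphi'(s)$ is invertible for some $s\in I$.
\item\label{A2} For some $s_0\in I$ and some subinterval $J\subset I$, the matrices $\varphi(s)-\varphi(s_0)$, $s\in J$, are invertible, and no proper affine subspace of $\M(n\times n,\R)$ contains all their inverses.
\end{enumerate}
Then $\varphi(s)$ is not $DT$-improvable for almost every $s\in I$.
\end{theorem}

\subsection{Equidistribution of expanding curves}
In $H=\SL(2n,\R)$, put
\[
a(t)=\begin{bmatrix}e^{t}\I_n&0\\0&e^{-t}\I_n\end{bmatrix},\qquad
u(X)=\begin{bmatrix}\I_n&X\\0&\I_n\end{bmatrix}\qquad (t\in\R,\ X\in\M(n\times n,\R)).
\]
Dani's correspondence~\cite{Dani,KW} reduces Theorem~\ref{thm:diophantine} to the main theorem of~\cite{LYang}, which we now state.

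\begin{theorem}[L. Yang~\cite{LYang}]\label{thm:main}
Let $G$ be a Lie group containing $H$, let $\Gamma$ be a lattice in $G$, and let $\mu_G$ be the $G$-invariant probability measure on $G/\Gamma$. Let $x\in G/\Gamma$ be a point with dense $H$-orbit, and let $\varphi:I\to\M(n\times n,\R)$ be an analytic curve satisfying \ref{A1} and \ref{A2}. Then for every $f\in C_c(G/\Gamma)$ and every measurable set $E\subset I$ of positive measure,
\begin{equation}\label{eq:main}
\lim_{t\to+\infty}\frac1{|E|}\int_E f\bigl(a(t)u(\varphi(s))x\bigr)\dd s=\int_{G/\Gamma}f\dd\mu_G .
\end{equation}
\end{theorem}

The statement in~\cite{LYang} is the case $E=I$. Allowing any $E$ costs nothing here, and it shortens the deduction of Theorem~\ref{thm:diophantine}.

The purpose of this article is to give a short proof of Theorem~\ref{thm:main}. For fixed $s$, we show that the path $r\mapsto a(\log r)u(\varphi(s+1/r))x$ is asymptotic to a translate of a one-parameter unipotent orbit $r\mapsto\exp(r\xi(s))x$. Condition~\ref{A2} forces the nilpotent matrices $\xi(s)$ to generate the Lie algebra of $H$. By Ratner's theorem, the orbit then equidistributes for almost every $s$, and integrating over $s$ gives \eqref{eq:main}.

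\subsection{Relation to earlier proofs}
The proof in~\cite{LYang} follows a scheme of Shah~\cite{ShahDuke,ShahInv}. The translated measures are twisted by the centralizer of $a(t)$, so that their limits are invariant under a unipotent flow. Escape of mass is excluded by the non-divergence theory for $(C,\alpha)$-good functions~\cite{KM}. Ratner's measure classification and the linearization technique~\cite{DM}, adapted to analytic curves, then lead to a problem about linear representations, which is solved with two lemmas on $\SL(2,\R)$. Shah and L.~Yang~\cite{SLY} and P.~Yang~\cite{PYang} proved more general theorems by the same scheme, the latter using geometric invariant theory as well. We do not recover those generalizations. The results for smooth curves in~\cite{SPY2,Shin} also rely on linearization.

The work closest to ours is that of Shah and P.~Yang~\cite{SPY1}, which concerns $\M(1\times n,\R)$. They write an expanded shrinking arc as a convergent factor times a polynomial trajectory, apply Shah's theorem on such trajectories~\cite{ShahPoly}, discard a null set of base points by a countability argument, and integrate over the base point. We take this strategy from them, and for $n=1$ our Lemma~\ref{lem:orbit} is their basic identity \cite[Lemma~2.1]{SPY1}. We add two things. The first is the observation that for square matrices of any size the trajectory is a one-parameter group, so that \cite{ShahPoly} is not needed. The second is an elementary proof that these groups generate $H$ (Lemma~\ref{lem:generate}).

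The only non-elementary result that we quote is Theorem~\ref{thm:ratner}, which is Ratner's uniform distribution theorem together with her countability theorem. It is of course deep, and it rests on the measure classification that all the proofs above use. But it concerns only unipotent orbits of one fixed point. We quote nothing about curves, about diagonal translates, or about uniformity in the base point.

\medskip
The remaining sections are arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:orbits} attaches a unipotent orbit to each parameter $s$, and reduces Theorem~\ref{thm:main} to the equidistribution of almost all of these orbits.
\item Section~\ref{sec:ratner} uses Ratner's theorem to turn this into a question about subalgebras of $\mathfrak{sl}(2n,\R)$.
\item Section~\ref{sec:conclusion} answers that question and proves both theorems.
\end{enumerate}

\begin{notation}
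We write $\M_n=\M(n\times n,\R)$ and $\fh=\mathfrak{sl}(2n,\R)$, and regard $\fh$ as a subalgebra of the Lie algebra $\mathfrak g$ of $G$. Lebesgue measure is denoted by $|\cdot|$. From now on, $G$, $\Gamma$, $x$ and $\varphi$ are as in Theorem~\ref{thm:main}.
\end{notation}

\section{From expanding curves to unipotent orbits}\label{sec:orbits}

\subsection{Preliminaries}
For $X\in\M_n$, put
\[
\fn^+(X)=\begin{bmatrix}0&X\\0&0\end{bmatrix},\quad
\fn^-(X)=\begin{bmatrix}0&0\\X&0\end{bmatrix},\quad
\fa=\begin{bmatrix}\I_n&0\\0&-\I_n\end{bmatrix},\quad
u^-(X)=\begin{bmatrix}\I_n&0\\X&\I_n\end{bmatrix}.
\]
Let $I'$ be the set of interior points of $I$ at which $\varphi'$ is invertible. By \ref{A1} and analyticity, $I\setminus I'$ is finite. For $s\in I'$ and $r\in\R$, define
\begin{align*}
\xi(s)&=u(\varphi(s))^{-1}\,\fn^-\bigl(\varphi'(s)^{-1}\bigr)\,u(\varphi(s))\in\fh,\\
w_s(r)=\exp(r\xi(s))&=u(\varphi(s))^{-1}\,u^-\bigl(r\varphi'(s)^{-1}\bigr)\,u(\varphi(s))\in H.
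\end{align*}

\begin{definition}
A point $s\in I'$ is \emph{regular} if for every $f\in C_c(G/\Gamma)$,
\[
\lim_{T\to+\infty}\frac1T\int_0^T f(w_s(r)x)\dd r=\int_{G/\Gamma}f\dd\mu_G .
\]
\end{definition}

\subsection{The unipotent orbit at a point of the curve}

\begin{lemma}\label{lem:orbit}
Let $s\in I'$. For large $r$ we have
\[
a(\log r)\,u\bigl(\varphi(s+1/r)\bigr)=b_s(r)\,w_s(r),
\]
where $b_s(r)$ converges to an element $b_s\in H$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
Put $D=\varphi'(s)$ and $X=\varphi(s+1/r)-\varphi(s)$. By Taylor's formula,
\[
rX=D+\tfrac1{2r}\varphi''(s)+o(1/r).
\]
So $X$ is invertible for large $r$, and
\begin{equation}\label{eq:inverse}
X^{-1}-rD^{-1}=(rX)^{-1}\cdot r(D-rX)\cdot D^{-1}\longrightarrow-\tfrac12D^{-1}\varphi''(s)D^{-1}.
\end{equation}
Block multiplication gives
\[
a(\log r)u(X)=\begin{bmatrix}r\I_n&rX\\0&r^{-1}\I_n\end{bmatrix}
=\begin{bmatrix}0&rX\\-(rX)^{-1}&r^{-1}\I_n\end{bmatrix}u^-(X^{-1}).
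\]
Multiplying on the right by $u(\varphi(s))$, we obtain the required identity with
\[
b_s(r)=\begin{bmatrix}0&rX\\-(rX)^{-1}&r^{-1}\I_n\end{bmatrix}u^-\bigl(X^{-1}-rD^{-1}\bigr)\,u(\varphi(s)).
\]
This converges in $H$, by \eqref{eq:inverse} and because $rX\to D$.
\end{proof}

\subsection{Averaging along the curve}

\begin{proposition}\label{prop:average}
If almost every $s\in I'$ is regular, then \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
Fix $f$, $E$ and $\epsilon>0$. For $g\in G$, let $\omega(g)=\sup_{y\in G/\Gamma}|f(gy)-f(y)|$. Since $f\in C_c(G/\Gamma)$, we have $\omega(g)\to0$ as $g\to e$. For $r>0$, put $F(r,s)=f\bigl(a(\log r)u(\varphi(s))x\bigr)$ if $s\in I$, and $F(r,s)=0$ otherwise.

Let $s$ be regular. By Lemma~\ref{lem:orbit},
\[
\bigl|F(r,s+1/r)-f(b_sw_s(r)x)\bigr|\le\omega\bigl(b_s(r)b_s^{-1}\bigr)\longrightarrow0\qquad(r\to+\infty).
\]
The function $y\mapsto f(b_sy)$ lies in $C_c(G/\Gamma)$ and has the same integral as $f$. Applying regularity to it on $[0,(1+\epsilon)T]$ and on $[0,T]$, and subtracting, we get
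\[
\lim_{T\to+\infty}\frac1{\epsilon T}\int_T^{(1+\epsilon)T}F(r,s+1/r)\dd r=\int f\dd\mu_G .
\]
Now average over $s\in E$. By bounded convergence and Fubini's theorem,
\begin{equation}\label{eq:double}
\lim_{T\to+\infty}\frac1{\epsilon T}\int_T^{(1+\epsilon)T}\left(\frac1{|E|}\int_{E+1/r}F(r,s)\dd s\right)\dd r=\int f\dd\mu_G .
\end{equation}

For $T\le r\le(1+\epsilon)T$ we have $a(\log r)=a(\tau)a(\log T)$ with $0\le\tau\le\epsilon$. Therefore
\[
\left|\frac1{|E|}\int_{E+1/r}F(r,s)\dd s-\frac1{|E|}\int_EF(T,s)\dd s\right|
\le\frac{|(E+1/r)\,\triangle\,E|}{|E|}\sup|f|+\sup_{0\le\tau\le\epsilon}\omega(a(\tau)).
\]
The first term on the right tends to $0$ as $r\to+\infty$, by continuity of translation in $L^1(\R)$. So \eqref{eq:double} gives
\[
\limsup_{T\to+\infty}\left|\frac1{|E|}\int_EF(T,s)\dd s-\int f\dd\mu_G\right|\le\sup_{0\le\tau\le\epsilon}\omega(a(\tau)).
\]
Letting $\epsilon\to0$ proves \eqref{eq:main}, with $t=\log T$.
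\end{proof}

\section{Ratner's theorem and a Lie algebra condition}\label{sec:ratner}

We use Ratner's results in the following form. Part (1) is \cite[Theorem~1.1]{Ratner1}; see also \cite[Proposition~2.1]{DM}. Part (2) is \cite[Theorems~A and~B]{Ratner2}.

\begin{theorem}[Ratner]\label{thm:ratner}
Let $G$ be a connected Lie group, $\Gamma$ a lattice in $G$, and $x\in G/\Gamma$. Let $\mathcal L$ be the set of closed connected subgroups $L\subset G$ such that $Lx$ is closed and carries an $L$-invariant probability measure $\mu_L$ which is ergodic for some $\mathrm{Ad}_G$-unipotent one-parameter subgroup of $L$.
\begin{enumerate}
\item The set $\mathcal L$ is countable.
\item Every $\mathrm{Ad}_G$-unipotent one-parameter subgroup $\{w(r)\}$ of $G$ is contained in some $L\in\mathcal L$ such that
\[
\lim_{T\to+\infty}\frac1T\int_0^Tf(w(r)x)\dd r=\int f\dd\mu_L\qquad\text{for all }f\in C_c(G/\Gamma).
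\]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:subalgebra}
Either almost every $s\in I'$ is regular, or there is a proper Lie subalgebra $\fl\subset\fh$ such that $\{s\in I':\xi(s)\in\fl\}$ has positive measure.
\end{proposition}

\begin{proof}
The identity component $G^\circ$ contains $H$, and its orbits in $G/\Gamma$ are open and closed. As $Hx$ is dense, $G^\circ$ is transitive on $G/\Gamma$. So we may assume that $G$ is connected.

Since $[\fa,\fn^-(X)]=-2\fn^-(X)$, the operator $\mathrm{ad}\,\fn^-(X)$ shifts the generalized eigenspaces of $\mathrm{ad}\,\fa$ in $\mathfrak g\otimes\mathbb C$, and so is nilpotent. Hence $\{w_s(r)\}$ is $\mathrm{Ad}_G$-unipotent for every $s\in I'$. Let $L_s\in\mathcal L$ be the subgroup attached to it by Theorem~\ref{thm:ratner}, and put $\fl_s=\fh\cap\mathrm{Lie}(L_s)$. Then $\xi(s)\in\fl_s$.

Suppose that $\fl_s=\fh$. Then $H\subset L_s$, so the closed orbit $L_sx$ is all of $G/\Gamma$. A homogeneous space of $L_s$ has at most one invariant probability measure, so $\mu_{L_s}=\mu_G$ and $s$ is regular.

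Thus every non-regular $s$ satisfies $\xi(s)\in\fl$ for one of the countably many proper subalgebras $\fl\subset\fh$ of the form $\fh\cap\mathrm{Lie}(L)$, $L\in\mathcal L$. Each set $\{s\in I':\xi(s)\in\fl\}$ is closed in $I'$. If all of them are null, then almost every $s$ is regular.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

It remains to exclude the second alternative of Proposition~\ref{prop:subalgebra}. For $Y,B,Z\in\M_n$, block multiplication gives
\begin{equation}\label{eq:brackets}
[\fn^+(Y),\fn^-(B)]=\begin{bmatrix}YB&0\\0&-BY\end{bmatrix},\qquad
\bigl[[\fn^+(Y),\fn^-(B)],\fn^+(Z)\bigr]=\fn^+(YBZ+ZBY).
\end{equation}
The first lemma is a form of the familiar fact that a Jordan algebra of matrices contains the inverses of its invertible elements.

\begin{lemma}\label{lem:CH}
If $Y,B\in\M_n$ are invertible, then any Lie subalgebra $\fl\subset\fh$ containing $\fn^+(Y)$ and $\fn^-(B)$ contains $\fa$.
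\end{lemma}

\begin{proof}
If $Z=(YB)^kY$, then $YBZ+ZBY=2(YB)^{k+1}Y$. By \eqref{eq:brackets} and induction, $\fl$ therefore contains $\fn^+(P(YB)Y)$ for every real polynomial $P$. By the Cayley--Hamilton theorem we can choose $P$ with $P(YB)=(YB)^{-1}$. This gives $\fn^+(B^{-1})\in\fl$, and so $\fa=[\fn^+(B^{-1}),\fn^-(B)]\in\fl$.
\end{proof}

\begin{definition}
Let $d=n^2+1$. A tuple $(s_0,\dots,s_d)\in(I')^{d+1}$ is \emph{spanning} if the matrices $X_i=\varphi(s_i)-\varphi(s_0)$, $1\le i\le d$, are invertible and $X_1^{-1},\dots,X_d^{-1}$ affinely span $\M_n$.
\end{definition}

\begin{lemma}\label{lem:generate}
If $(s_0,\dots,s_d)$ is spanning, then $\xi(s_0),\dots,\xi(s_d)$ generate $\fh$ as a Lie algebra.
\end{lemma}

\begin{proof}
Let $\fl$ be the subalgebra that they generate. Subtracting a constant from $\varphi$ conjugates all the $\xi(s)$ by the same element of $H$, so we may assume that $\varphi(s_0)=0$. Put $B_i=\varphi'(s_i)^{-1}$ for $0\le i\le d$. For $i\ge1$, put $Y_i=-X_iB_iX_i$ and $g_i=u^-(X_i^{-1})$. Then
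\[
\xi(s_0)=\fn^-(B_0),\qquad
\xi(s_i)=\begin{bmatrix}-X_iB_i&-X_iB_iX_i\\B_i&B_iX_i\end{bmatrix}=g_i^{-1}\,\fn^+(Y_i)\,g_i\quad(1\le i\le d).
\]
Conjugation by $g_i$ fixes $\fn^-(\M_n)$ pointwise. So $g_i\fl g_i^{-1}$ contains both $\fn^+(Y_i)$ and $\fn^-(B_0)$, and by Lemma~\ref{lem:CH} it contains $\fa$. In other words,
\[
g_i^{-1}\fa g_i=\fa-2\fn^-(X_i^{-1})\in\fl\qquad(1\le i\le d).
\]
The differences $X_i^{-1}-X_j^{-1}$ span $\M_n$, so subtracting these elements shows that $\fn^-(\M_n)\subset\fl$.

Now $g_1\fl g_1^{-1}$ contains $\fn^-(\M_n)$ and $\fn^+(Y_1)$. By \eqref{eq:brackets}, it contains $\fn^+(2Y_1BY_1)$ for every $B\in\M_n$. As $Y_1$ is invertible, these elements fill $\fn^+(\M_n)$. Finally, every off-diagonal matrix unit either lies in one of $\fn^\pm(\M_n)$ or is the bracket of two matrix units that do, and the off-diagonal matrix units generate $\fh$. Hence $g_1\fl g_1^{-1}=\fh$, and so $\fl=\fh$.
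\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that almost every tuple in $I^{d+1}$ is spanning. Let $\Delta$ be the determinant of the $d$ by $d$ matrix whose $i$-th row is $(\det X_i,\operatorname{adj}X_i)\in\R\times\M_n\cong\R^d$. When $X_i$ is invertible, this row is a nonzero multiple of $(1,X_i^{-1})$. So the analytic function $\Delta\prod_{i=1}^d\det X_i$ on $I^{d+1}$ is nonzero exactly where the $X_i$ are invertible and their inverses affinely span $\M_n$. By \ref{A2} it is not identically zero, so it is nonzero almost everywhere. Since $I\setminus I'$ is null, almost every tuple is spanning.

Let $\fl\subset\fh$ be a subalgebra for which $S=\{s\in I':\xi(s)\in\fl\}$ has positive measure. Then $S^{d+1}$ has positive measure, so it contains a spanning tuple, and $\fl=\fh$ by Lemma~\ref{lem:generate}. By Proposition~\ref{prop:subalgebra}, almost every $s$ is therefore regular. Proposition~\ref{prop:average} now gives \eqref{eq:main}.
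\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diophantine}]
We include the standard argument of~\cite{KW,ShahInv}. Take $G=H$ and $\Gamma=\SL(2n,\Z)$. Identify $G/\Gamma$ with the space of unimodular lattices in $\R^{2n}$, and let $x=\Z^{2n}$. For $0<\mu<1$, the lattices with no nonzero vector of norm at most $\mu$ form an open neighborhood $K_\mu$ of $x$.

A solution of \eqref{eq:dirichlet} with $m=n$ gives a nonzero vector $\bigl(N^n(\Phi\mathbf p-\mathbf q),N^{-n}\mathbf p\bigr)$ of norm at most $\mu$ in the lattice $a(n\log N)u(\Phi)x$. So if $\varphi(s)$ is $DT$-improvable, then $s$ lies in one of the countably many closed sets
\[
E_{\mu,k}=\{s\in I: a(n\log N)u(\varphi(s))x\notin K_\mu\text{ for all }N\ge k\},\qquad \mu\in\mathbb Q\cap(0,1),\ k=1,2,\dots
\]
Choose a nonzero $f\ge0$ in $C_c(G/\Gamma)$ supported in $K_\mu$. If $|E_{\mu,k}|>0$, then for $E=E_{\mu,k}$ the left side of \eqref{eq:main} is $0$, while the right side is positive. Hence every $E_{\mu,k}$ is null.
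\end{proof}

\begin{remark}
Analyticity and conditions \ref{A1} and \ref{A2} served only to show that $I\setminus I'$ is null and that almost every tuple is spanning. Both theorems therefore hold, with the same proof, for every $C^2$ curve with these two properties.
\end{remark}

\end{document}
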